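# The Limits of Randomized Greedy Matching in Hypergraphs

Claude

*Autonomous unpublished manuscript*

In oblivious matching, an algorithm knows the vertices but not the edges, and it must accept every available edge that it queries. On graphs, random query orders beat the ratio $1/2$ of deterministic greedy by a constant. We study the problem on $k$-uniform hypergraphs, where deterministic greedy has ratio $1/k$.

We show that greedy can be beaten for every $k$. A non-adaptive algorithm achieves ratio $1/k+k^{-O(k)}$, even with edge weights. To our knowledge, this is the first improvement over $1/k$ for any $k\ge3$.

We also show that the advantage must be superpolynomially small. No algorithm has ratio above $1/k+2^{-\Omega(k^{1/3})}$, even if it is adaptive and computationally unbounded. The direct extensions of Ranking and Modified Randomized Greedy have ratio exactly $1/k$ for every composite $k\ge6$.

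## 1 Introduction

Greedy matching queries candidate edges in some order and accepts each one that exists and is disjoint from those already accepted. Dyer and Frieze [DF91] showed that a uniformly random order does not improve its worst-case ratio of $1/2$ on graphs. Aronson, Dyer, Frieze, and Suen [ADFS95] broke this barrier with Modified Randomized Greedy (MRG), which picks a random vertex and then a random available edge through it.

**Oblivious Matching on Graphs.** These algorithms need no knowledge of the edge set, so they solve the oblivious, or query-commit, matching problem [GT12, CCWZ18]. Tang, Wu, and Zhang [TWZ20] proved a ratio of $0.531$ for MRG and gave a $0.5014$-approximation for edge-weighted graphs. For Ranking [KVV90], Chan, Chen, Wu, and Zhao [CCWZ18] proved $0.523$, and Derakhshan and Yu [DY26] proved $0.560$.

**Oblivious Matching on Hypergraphs.** A standard motivation for the model is kidney exchange, where a successful compatibility test commits the participants to an exchange. Exchanges among three or more participants are edges of a hypergraph. Every maximal matching of a $k$-uniform hypergraph is a $1/k$-approximation, and a uniformly random edge order does no better in the worst case (see [ADFS94]). This leaves two questions. Can any oblivious algorithm beat $1/k$ when $k\ge3$? If so, can it gain a constant factor, as it does on graphs?

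| Algorithm | Graphs | $k$-uniform hypergraphs |
|---|---|---|
| Deterministic greedy | $1/2$ | $1/k$ |
| MRG | $\ge0.531$ [TWZ20] | $1/k$ for composite $k\ge6$ (**Theorem 1.3**) |
| Ranking | $\ge0.560$ [DY26] | $1/k$ for composite $k\ge6$ (**Theorem 1.3**) |
| Best algorithm, with weights | $\ge0.5014$ [TWZ20] | $\ge1/k+k^{-O(k)}$ (**Theorem 1.1**) |
| Any algorithm | | $\le1/k+2^{-\Omega(k^{1/3})}$ (**Theorem 1.2**) |

### 1.1 Our Contribution

The answer to the first question is yes.

> **Theorem 1.1.** For every $k\ge2$, there is a non-adaptive algorithm for oblivious matching on $k$-uniform hypergraphs with ratio at least $1/k+(10k)^{-2k-2}$. With edge weights, there is one with ratio at least $1/k+k^{-O(k)}$.

Both algorithms run in expected polynomial time for fixed $k$. The answer to the second question is no.

> **Theorem 1.2.** Every randomized adaptive algorithm for unweighted oblivious matching on $k$-uniform hypergraphs has ratio at most $1/k+2^{-\Omega(k^{1/3})}$.

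Thus even a ratio of $1/(k-c)$, for a constant $c>0$, is impossible for large $k$. The optimal ratio is $1/k+2^{-k^{\Theta(1)}}$, with or without weights and with or without adaptivity. We do not determine the power of $k$ in the exponent, which our bounds place between $1/3$ and $1$.

The two classical algorithms can lose their advantage entirely.

> **Theorem 1.3.** For every composite $k\ge6$, Ranking and MRG have ratio exactly $1/k$ on $k$-uniform hypergraphs.

### 1.2 Further Related Works

**Offline Set Packing.** When the edges are known, local search achieves ratio $3/(k+1)-\epsilon$ [Cyg13]. Under standard complexity assumptions, polynomial-time algorithms are limited to $O(1/k)$ [LST25]. Theorem 1.2 is unconditional and identifies the leading constant for oblivious algorithms.

**Online Hypergraph Matching.** Online algorithms see edges before deciding whether to take them. Vertex arrivals are studied in [TU24, BKK25]. Guruganesh and Singla [GS17] beat greedy under random arrivals by declining some available elements, which an oblivious algorithm cannot do.

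## 2 Our Techniques

Analyses on graphs compare two runs of greedy, with and without one vertex. The runs agree until that vertex is matched, and afterwards they differ along one alternating path; see [DY26, Lemma 4.1] for arbitrary query lists. In a hypergraph the difference branches, and only the first half of this statement survives. Our impossibility result uses that half. Our algorithmic result replaces the second half with a counting argument.

### 2.1 Beating Greedy

Fix an optimal matching $M^*$. Greedy is tight only if each accepted edge meets $k$ previously untouched edges of $M^*$. We let a few random vertices look for an edge inside a sparse random sample of the vertices.

**Tightness Makes the State Predictable.** Suppose the algorithm is nearly tight, and let $u\in e\in M^*$. If $e$ is untouched, the sample must almost always offer $u$ another edge, since otherwise $u$ would sometimes pick $e$. If $e$ has been touched, the sample must almost never offer $u$ an edge, since otherwise $e$ would be touched twice. So the free vertices of one sparse sample reveal which optimal edges have been touched.

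**A Sparse Sample Holds Too Few Bits.** The touched edges include nearly all those in which some vertex looked for an edge. That random set carries more information than the sample can hold. This is the argument that Katz and Trevisan [KT00] used for locally decodable codes.

### 2.2 The Impossibility Result

**Blocks and Ports.** We group the optimal edges into blocks of about $k^{1/3}$ edges. A *port* takes one vertex from each edge of a block, and any two ports of a block intersect. The other edges of the instance, called *decoys*, are unions of ports from different blocks. Accepting a decoy destroys $k$ optimal edges and leaves nothing to match in their blocks.

**Adding Blocks to a Run.** Suppose the algorithm has a noticeable chance of finding an optimal edge in one added block. We show that the same query could instead be a decoy formed by several added blocks. The algorithm would then match those particular blocks together with probability bounded away from zero. By symmetry, this is impossible when there are many blocks.

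## 3 Preliminaries

An instance is a $k$-uniform hypergraph $H=(V,E)$ with $k\ge2$. The algorithm knows $V$ but not $E$. It maintains a matching $M$, and a vertex is *free* if $M$ does not cover it. A query is a $k$-subset $S\subseteq V$. It *succeeds* if $S\in E$ and all vertices of $S$ are free, in which case $S$ is added to $M$. The algorithm learns only whether each query succeeds. It is *non-adaptive* if its random list of queries is drawn in advance.

In the weighted problem, every $k$-set $S$ has a known weight $w(S)>0$. In the unweighted problem, all weights are $1$. Let $M^*$ be a maximum-weight matching. The *ratio* of an algorithm is the infimum of $\mathbb E[w(M)]/w(M^*)$ over all instances with $E\neq\emptyset$.

Ranking gives the vertices independent uniform ranks in $[0,1]$ and queries the $k$-sets in lexicographic order of their sorted ranks. MRG repeatedly picks a uniformly random vertex that lies in an available edge, and accepts a uniformly random available edge through it.

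**Definition 3.1 (Hit and Wasteful Edges).** An edge of $M^*$ is *hit* once it meets an edge of $M$. An accepted edge is *wasteful* if it hits fewer than $k$ previously unhit edges of $M^*$.

A maximal matching hits all of $M^*$, which gives the following.

**Fact 3.2.** If the final matching $M$ is maximal and has $W$ wasteful edges, then $k|M|\ge|M^*|+W$.

## 4 Sampling Lemma, Petals, and Predictions

Both of our algorithms use the following non-adaptive procedure, where $\mathcal Q$ is a family of $k$-sets.

> **Algorithm 1: Phase$(\mathcal Q,q,T)$.**
> Give each vertex an independent Poisson clock of rate $1$ on $[0,T]$. Whenever the clock of $u$ rings:
> 1. Draw a fresh sample $S\subseteq V$, including each vertex independently with probability $q$.
> 2. Query, in a fixed order, all $f\in\mathcal Q$ with $u\in f\subseteq S\cup\{u\}$.

Each ring adds at most one edge.

### 4.1 Sampling Lemma

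Condition on the matching at the start of a phase. Let $N\subseteq M^*$ be a set of edges that are unhit at that time, and let $N_0\subseteq N\cap\mathcal Q$. An edge is *clean* if it meets $k$ distinct edges of $N$, and *dirty* otherwise. Let $C$, $C_{\rm dirty}$, and $C_{\rm waste}$ count all edges, dirty edges, and wasteful edges accepted during the phase.

**Lemma 4.1 (Sampling Lemma).** If $0<q\le T\le1/k$, then

$$
|N_0|\le\frac{3q}{T}|N|+2k\,\mathbb E[C]+\frac5T\,\mathbb E[C_{\rm dirty}]+\frac{10}{Tq^{k-1}}\,\mathbb E[C_{\rm waste}].
$$

The rest of this section proves the lemma.

### 4.2 Petals

**Definition 4.2 (Petal).** Let $u\in e\in N_0$. A *petal* of $u$ is a set $f\setminus\{u\}$, where $f\in E\cap\mathcal Q$ and $f\cap e=\{u\}$. The petal is *clean* if $f$ is clean.

Let $X_t$ be the set of matched vertices at time $t$. Let $R\subseteq V$ be one more sample of density $q$, independent of the phase. Given $X_t$, define

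$$
\pi_u(t)=\Pr_R[R\setminus X_t\text{ contains a clean petal of }u].
$$

With hit status taken at time $t$, put

$$
a(t)=\mathbb E\sum_{\substack{e\in N_0\\ e\text{ unhit}}}\ \sum_{u\in e}\bigl(1-\pi_u(t)\bigr),
\qquad
b(t)=\mathbb E\sum_{\substack{e\in N_0\\ e\text{ hit}}}\ \sum_{u\in e\setminus X_t}\pi_u(t).
$$

Write $A=\int_0^Ta(t)\,dt$ and $B=\int_0^Tb(t)\,dt$. The clocks have rate $1$ and the samples are fresh. Hence $A$ is the expected number of rings in unhit edges of $N_0$ whose sample contains no free clean petal. Likewise, $B$ is the expected number of rings at free vertices of hit edges of $N_0$ whose sample contains one.

**Claim 4.3.** We have $B\le\mathbb E[C_{\rm waste}]$ and $A\le\mathbb E[C_{\rm dirty}]+q^{1-k}\,\mathbb E[C_{\rm waste}]$.

*Proof.* A ring counted by $B$ adds an edge that meets an already hit edge of $M^*$. That edge is wasteful.

Consider a ring counted by $A$, at a vertex $u\in e$. If the sample contains a free petal, then some edge through $u$ is accepted. It is dirty, since a clean edge would give a free clean petal.

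It remains to count rings whose sample $S$ contains no free petal. Petals avoid $e$, so this event is independent of the event $e\setminus\{u\}\subseteq S$, which has probability $q^{k-1}$. If both occur, some query succeeds because $e$ is available. The accepted edge has at least two vertices in $e$, so it is wasteful. The expected number of rings with no free petal is therefore at most $q^{1-k}\,\mathbb E[C_{\rm waste}]$. ∎

### 4.3 Predictions

Fix $t\in[T/2,T]$. Let $Z$ be the set of edges of $N_0$ in which some clock has rung by time $t$. Each edge belongs to $Z$ independently with probability

$$
\beta=1-e^{-kt}\ge kT/3.
$$

Our prediction of the hit edges is

$$
Y=\{e\in N_0:\text{ some }u\in e\text{ has no clean petal in }R\setminus X_t\}.
$$

**Claim 4.4 (The Prediction Is Accurate).**

$$
\mathbb E|Y|\le k\,\mathbb E[C]+a(t),
\qquad
\mathbb E|Z\setminus Y|\le A+b(t)+k\,\mathbb E[C_{\rm waste}].
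$$

*Proof.* At most $kC$ edges of $N_0$ are hit. By a union bound, the expected number of unhit edges in $Y$ is at most $a(t)$. This gives the first inequality.

For the second, an edge $e\in Z\setminus Y$ is of one of three kinds.

1. It is unhit. Then it had a ring counted by $A$.
2. It is hit and has a free vertex $u$. Then $e\notin Y$ requires a clean petal of $u$ in $R\setminus X_t$. These edges contribute at most $b(t)$ in expectation.
3. It has no free vertex. Since $e$ was unhit when the phase began and $k\ge2$, it meets a wasteful edge of this phase. There are at most $kC_{\rm waste}$ such edges. ∎

**Claim 4.5 (The Prediction Uses Few Bits).** $\ \mathbb E|Y\cap Z|\le qk|N|+\tfrac32\beta\,\mathbb E|Y|$.

*Proof.* Let $R'$ be the set of vertices of $R$ covered by $N$. Clean petals use only vertices covered by $N$, so $Y$ is a function of $R'\setminus X_t$. Given $R$, it therefore has at most $2^{|R'|}$ possible values. Each fixed set $Y_0\subseteq N_0$ satisfies

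$$
\mathbb E\,2^{|Y_0\cap Z|}=(1+\beta)^{|Y_0|}\le e^{\beta|Y_0|}.
$$

Since $Z$ is independent of $R$, summing over the possible values gives

$$
\mathbb E\bigl[2^{|Y\cap Z|}e^{-\beta|Y|}\mid R\bigr]\le2^{|R'|}.
$$

Take base-two logarithms, apply Jensen's inequality, and use $\mathbb E|R'|=qk|N|$ and $1/\ln2<3/2$. ∎

*Proof of Lemma 4.1.* We have $\beta|N_0|=\mathbb E|Y\cap Z|+\mathbb E|Z\setminus Y|$. Apply Claims 4.4 and 4.5 and divide by $\beta\ge kT/3$:

$$
|N_0|\le\frac{3q}T|N|+\frac32\bigl(k\,\mathbb E[C]+a(t)\bigr)+\frac3{kT}\bigl(A+b(t)+k\,\mathbb E[C_{\rm waste}]\bigr).
$$

Averaging over $t\in[T/2,T]$ and using $k\ge2$ gives

$$
|N_0|\le\frac{3q}T|N|+2k\,\mathbb E[C]+\frac5TA+\frac3{T^2}B+\frac3T\,\mathbb E[C_{\rm waste}].
$$

Now apply Claim 4.3 and $3/T^2+3/T\le5/(Tq^{k-1})$. ∎

## 5 Sampled Greedy

### 5.1 Unweighted Hypergraphs

> **Algorithm 2: Sampled Greedy.**
> Run Phase on all $k$-sets with $T=1/(8k^2)$ and $q=(10k)^{-2}$. Then query all $k$-sets.

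**Claim 5.1.** Algorithm 2 has ratio at least $1/k+q^{k+1}$.

*Proof.* Let $m=|M^*|$, and take $N=N_0=M^*$. Every dirty edge is wasteful. So is every edge accepted at a ring of a vertex not covered by $M^*$. Hence $\mathbb E[C]\le kTm+\mathbb E[C_{\rm waste}]$, and Lemma 4.1 gives

$$
m\le\frac m4+\frac m4+\Bigl(2k+\frac5T+\frac{10}{Tq^{k-1}}\Bigr)\mathbb E[C_{\rm waste}]
\le\frac m2+\frac{11}{Tq^{k-1}}\,\mathbb E[C_{\rm waste}].
$$

By Fact 3.2, the ratio is at least $1/k+Tq^{k-1}/(22k)\ge1/k+q^{k+1}$. ∎

### 5.2 Weighted Hypergraphs

Set

$$
T=\frac1{1200k^3},\quad q=\frac{T^2}{720},\quad\eta=\frac{Tq^{k-1}}{30},\quad\theta=1-\eta,\quad I=30k,\quad J=\frac{30}T.
$$

Then $I\le J$ and $J\eta\le1/2$. Consequently $\theta^j\ge1/2$ and $1-\theta^j\ge j\eta/2$ for $0\le j\le J$. A $k$-set has *class* $c\in\mathbb Z$ if its weight lies in $(\theta^{c+1},\theta^c]$.

> **Algorithm 3: Weighted Sampled Greedy.**
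> For each $c$ such that class $c$ or class $c+1$ is nonempty, in increasing order, run *stage* $c$:
> 1. Run Phase on the sets of classes $c$ and $c+1$.
> 2. *Sweep:* query all sets of class $c$ in non-increasing order of weight.

**Claim 5.2.** Algorithm 3 has ratio at least $(1+\eta/2)/k$.

*Proof.* Let $\mathrm{OPT}=w(M^*)$. Define the *profit* of an accepted edge $f$ as $k\,w(f)$ minus the weight of the edges of $M^*$ that it newly hits. The final matching is maximal, so the expected total profit is

$$
\Pi=k\,\mathbb E[w(M)]-\mathrm{OPT}.
$$

At the start of stage $c$, every unhit edge of $M^*$ has class at least $c$. Let $N$ consist of those with class less than $c+J$, and let $N_0$ consist of those with class $c+1$. Call an edge accepted in the phase *near* if the ringing vertex lies in an edge of $M^*$ with class in $[c,c+I)$, and *far* otherwise.

For a quantity $x$ defined at each stage, write $\overline x=\sum_c\theta^c\,\mathbb E[x_c]$. An optimal edge $e$ has class in $[c,c+j)$ for at most $j$ stages $c$. If $j\le J$, each such stage has $\theta^c\le2w(e)$. Hence

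$$
\overline{|N|}\le2J\cdot\mathrm{OPT},\qquad\overline C_{\rm near}\le2kTI\cdot\mathrm{OPT}.\tag{1}
$$

**Profit of sweeps.** An edge $f$ accepted in a sweep is at least as heavy as every optimal edge $e$ that it newly hits. Its profit is at least the sum of the nonnegative differences $w(f)-w(e)$. Let $\Pi_{\rm sw}$ be the expected total profit of the sweeps.

Consider $e\in M^*$ of class $c+1$. If a sweep before stage $c$ first hits $e$, the corresponding difference is at least $\eta\,w(e)$. Otherwise, $e$ is first hit in an earlier phase or belongs to $N_0$ at stage $c$. Therefore

$$
\mathrm{OPT}\le\Pi_{\rm sw}/\eta+k\overline C+\overline{|N_0|}.
$$

Apply Lemma 4.1 to each stage. By (1) and $6qJ/T=1/4$,

$$
\frac34\mathrm{OPT}\le\frac{\Pi_{\rm sw}}\eta+3k\bigl(\overline C_{\rm far}+\overline C_{\rm near}\bigr)+\frac5T\overline C_{\rm dirty}+\frac{10}{Tq^{k-1}}\overline C_{\rm waste}.\tag{2}
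$$

**Profit of phases.** An edge accepted in the phase of stage $c$ has weight at least $(1-2\eta)\theta^c$. Its profit is at least $\theta^c(g-2k\eta)$, where we may take $g$ as follows.

- For every edge, $g=0$.
- For a wasteful edge, $g=1$.
- For a dirty edge, $g=J\eta/2$, since it is wasteful or newly hits an edge of class at least $c+J$.
- For a far edge, $g=I\eta/2$, since it is wasteful or newly hits an edge of class at least $c+I$.

The largest applicable value of $g$ is at least a third of the sum of the applicable values. Thus

$$
\frac\Pi\eta\ge\frac{\Pi_{\rm sw}}\eta+\frac{\overline C_{\rm waste}}{3\eta}+\frac J6\overline C_{\rm dirty}+\Bigl(\frac I6-2k\Bigr)\overline C_{\rm far}-2k\,\overline C_{\rm near}.
$$

All coefficients except the last equal those in (2). Using (1) again,

$$
\frac\Pi\eta\ge\frac34\mathrm{OPT}-5k\,\overline C_{\rm near}\ge\frac12\mathrm{OPT}.\qquad∎
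$$

## 6 Block Instances

### 6.1 Structural Properties

**Definition 6.1 (Blocks, Locks, and Ports).** A *block of order* $\sigma\ge3$ is an array of $\sigma\times k$ vertices. Each *row* is an edge. The first vertex of each row is its *lock*. A *port* is a set that contains one vertex of each row and more than $\sigma/2$ locks.

Our instances consist of disjoint blocks, possibly with isolated vertices. Their edges are the rows and certain unions of ports from distinct blocks, called *decoys*. The rows form a maximum matching.

A block is *touched* once an accepted edge meets it. It is *lost* if the first such edge is a row.

**Fact 6.2.** Every vertex of a block lies in a port. A touched block has no port with all vertices free. A row can be accepted only in a lost block.

*Proof.* Any vertex forms a port with the locks of the other rows. Every port meets every row, and any two ports share a lock. ∎

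### 6.2 Upper Bound for Ranking and MRG

**Claim 6.3.** If $k=r\sigma$ with $r\ge2$ and $\sigma\ge3$, then Ranking and MRG have ratio at most $1/k$.

*Proof.* Take $L$ blocks of order $\sigma$, and let every union of ports from $r$ distinct blocks be a decoy. The optimum is $L\sigma$, and at most $L/r$ decoys are accepted. By Fact 6.2, it suffices to show that $o(L)$ blocks are lost in expectation.

**MRG.** While $j\ge r$ blocks are untouched, each of their vertices lies in one row and at least $j-r+1$ available decoys. So the expected number of lost blocks is at most $r+\sum_{j=r}^L1/(j-r+2)=o(L)$.

**Ranking.** Sort the blocks by their lowest ranks. The next edge to touch a new block is the lexicographically first edge within the untouched blocks. It contains the lowest vertex $v$ of the first untouched block. If it is a decoy, it uses the first $r$ untouched blocks. Otherwise we could replace the port of a later block by a port through the lowest vertex of a skipped block, and obtain an earlier decoy. Hence the untouched blocks always form a suffix of the sorted order.

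Suppose the edge is a row and at least $r$ blocks remain. Some available decoy contains both $v$ and the lowest vertex $v'$ of the next block. The row precedes that decoy, so it has a second vertex of rank below $v'$. Thus, apart from the last $r-1$ blocks, a block is lost only if no other block's lowest rank lies between its two lowest ranks. For a given block, this probability tends to $0$ as $L\to\infty$ by bounded convergence. ∎

### 6.3 From Rows to Decoys

From now on, $k$ is sufficiently large. Put

$$
s=\lfloor k^{1/3}/10\rfloor,\qquad\epsilon=2^{-s/10},\qquad\alpha=\frac1{200s},\qquad\delta=(k+3)\epsilon.
$$

Since $s$ need not divide $k$, we use blocks of orders $s$ and $s+1$. Fix integers $n_s,n_{s+1}\ge k/(3s)$ with

$$
s\,n_s+(s+1)\,n_{s+1}=k.
$$

For example, let $n_{s+1}$ be the largest integer at most $k/(2s+2)$ that is congruent to $k$ modulo $s$. Let $r=n_s+n_{s+1}$. A *decoy* is any union of ports from $r$ distinct blocks, of which $n_s$ have order $s$ and $n_{s+1}$ have order $s+1$. We write $\{\sigma,\sigma'\}=\{s,s+1\}$.

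Let $\Omega$ be a finite set of labels with the uniform distribution. A *labeling* of a block of order $\sigma$ is an array $\phi\in\Omega^{\sigma\times k}$. For a row or port $P$, let $\phi(P)$ be its tuple of labels. The next two lemmas are proved in the appendix.

**Lemma 6.4 (Dense Sets Have Most Ports).** Let $\ell\le s+1$, and let $\mathcal A\subseteq\Omega^{\ell\times k}$ have density at least $\epsilon/2$. For uniform $y\in\Omega^\ell$, with probability at least $1-\alpha$ there is $\phi\in\mathcal A$ such that:

1. $y_i$ occurs in row $i$ of $\phi$ for every $i$;
2. $y_i=\phi(i,1)$ for all but at most $s/3$ indices $i$.

**Lemma 6.5 (Partition Lemma).** Declare some tuples in $\Omega^\sigma$ and $\Omega^{\sigma'}$ *good*, in a way invariant under reordering. Suppose that:

1. for every $v\in\Omega$, the tuple formed by $v$ and $\sigma-1$ independent uniform labels is good with probability at least $1-\alpha$;
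2. a uniform $\sigma'$-tuple is good with probability at least $1-\alpha$.

Then, with probability at least $1-2^{-s}$, the entries of a uniform $x\in\Omega^k$ can be partitioned into $n_\sigma$ good $\sigma$-tuples and $n_{\sigma'}$ good $\sigma'$-tuples.

We now combine them. In the application, $t(x)$ is the time at which $x$ is queried, and $\tau(\phi)$ is the time at which an added block labeled $\phi$ would be touched.

**Lemma 6.6 (Rows Force Decoys).** There is $\gamma>0$, depending only on $k$, with the following property. Let $t:\Omega^k\to\mathbb N\cup\{\infty\}$ be symmetric, and let $\tau$ be any function from labelings to $\mathbb N\cup\{\infty\}$. Let $\phi,\psi$ be independent uniform labelings of orders $\sigma,\sigma'$, and let $e$ be a row of the first block. Suppose that

$$
\Pr\bigl[t(\phi(e))<\infty\ \text{ and }\ t(\phi(e))\le\min\{\tau(\phi),\tau(\psi)\}\bigr]\ge\delta.\tag{3}
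$$

Take independent uniform labelings $\phi_1,\dots,\phi_r$, with $n_s$ of order $s$ and $n_{s+1}$ of order $s+1$. Then, with probability at least $\gamma$, there are ports $P_1,\dots,P_r$ such that $x=(\phi_1(P_1),\dots,\phi_r(P_r))$ satisfies

$$
t(x)<\infty\quad\text{and}\quad t(x)\le\min_j\tau(\phi_j).\tag{4}
$$

*Proof.* **Thresholds.** For a position $p\in e$ and a label $v$, let $h(p,v)$ be the largest $h\in\mathbb N\cup\{\infty\}$ with

$$
\Pr[\tau(\phi)\ge h\mid\phi(p)=v]\ge\epsilon.
$$

Put $h(v)=\max_{p\in e}h(p,v)$. Let $h'$ be the largest $h$ with $\Pr[\tau(\psi)\ge h]\ge\epsilon$.

Each of the $k$ events $\tau(\phi)>h(p,\phi(p))$ has probability less than $\epsilon$, and so does $\tau(\psi)>h'$. By (3), a uniform $x\in\Omega^k$ therefore satisfies the following with probability at least $2\epsilon$:

$$
t(x)<\infty,\qquad t(x)\le h',\qquad t(x)\le h(v)\ \text{ for every entry }v\text{ of }x.\tag{5}
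$$

**Good tuples.** Let $\kappa=\epsilon/(2k^{s+1})$. A tuple $y$ of length $s$ or $s+1$ is *supported at level* $h$ if some port $P$ and some reordering $y'$ of $y$ satisfy

$$
\Pr[\tau(\chi)\ge h\mid\chi(P)=y']\ge\kappa,
$$

where $\chi$ is a uniform labeling of the corresponding order. Support at one level implies support at all lower levels. Call a $\sigma$-tuple $y$ good if it is supported at level $\min_{v\in y}h(v)$. Call a $\sigma'$-tuple good if it is supported at level $h'$.

We check the hypotheses of Lemma 6.5. Fix $v$, choose $p$ with $h(p,v)=h(v)$, and condition on $\phi(p)=v$. The event $\mathcal E=\{\tau(\phi)\ge h(v)\}$ has conditional probability at least $\epsilon$.

For each port $P\ni p$, delete from $\mathcal E$ the labelings $\phi$ with $\Pr[\mathcal E\mid\phi(P)]<\kappa$. Each port deletes conditional probability at most $\kappa$, and there are at most $k^{s+1}$ ports. The remaining set $\mathcal E'$ has conditional probability at least $\epsilon/2$.

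Apply Lemma 6.4 to the projection of $\mathcal E'$ onto the rows other than $e$. With probability at least $1-\alpha$, the label $v$ and $\sigma-1$ random labels occur in some $\phi\in\mathcal E'$ at a set of positions $P\ni p$, one in each row. At most $s/3+1<\sigma/2$ of these positions are not locks, so $P$ is a port. Since $\phi$ was not deleted, the tuple is supported at level $h(v)$ and hence is good.

This proves the first hypothesis. The second follows in the same way from the event $\{\tau(\psi)\ge h'\}$, without conditioning or projecting.

**Building the decoy.** By Lemma 6.5 and $2^{-s}\le\epsilon$, at least an $\epsilon$ fraction of all $x$ satisfy (5) and have a partition into good tuples. Every part of such a partition is supported at level $t(x)$.

This is witnessed by a permutation of the $k$ entries and a port for each part, so there are at most $k!\,k^k$ possible witnesses. Fix the most frequent one, and use the symmetry of $t$ to remove its permutation. We obtain fixed ports $P_1,\dots,P_r$ and a set of tuples $x=(y_1,\dots,y_r)$, of density at least $\epsilon/(k!\,k^k)$, such that $t(x)<\infty$ and

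$$
\Pr[\tau(\phi_j)\ge t(x)\mid\phi_j(P_j)=y_j]\ge\kappa\qquad\text{for all }j.
$$

The tuple $(\phi_1(P_1),\dots,\phi_r(P_r))$ is uniform, and the $\phi_j$ remain independent given it. So we may take $\gamma=\epsilon\kappa^r/(k!\,k^k)$. ∎

### 6.4 Upper Bound for Adaptive Algorithms

Let $V=\Omega=\{1,\dots,n\}$. The random instance $\mathcal H$ has $Ln_s$ blocks of order $s$ and $Ln_{s+1}$ blocks of order $s+1$, embedded in $V$ by a uniformly random injection. Its edges are all rows and all decoys, and its optimum is $Lk$. We fix $k$, then take $L$ large, and then take $n$ large.

Fix a deterministic adaptive algorithm. A repeated query always fails, so we may assume that it never repeats one.

**Claim 6.7.** There are $L$ and $n$, depending only on $k$, such that the following holds. Fix a block of order $\sigma$, a row $e$ of it, and a block of order $\sigma'$. The probability that $e$ is accepted at a step before which both blocks are untouched is at most $2\delta$.

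*Proof.* Remove the two blocks, and call what remains the *background*. We will add back either these two blocks or $r$ new ones. Draw all labels independently, and let $\zeta$ bound the probability of a repeated label in either experiment. For fixed $L$, we have $\zeta\to0$ as $n\to\infty$.

Fix a background with distinct labels. Let $S_1,S_2,\dots$ be the queries of the algorithm on the background alone. Put $t(x)=j$ if the entries of $x$ form $S_j$, and $t(x)=\infty$ if there is no such $j$.

For a labeling $\phi$ of an extra block, let $\tau(\phi)$ be the first $j$ such that $S_j$ is one of the following:

- a row of $\phi$;
- a decoy made of a port of $\phi$ and ports of background blocks that are untouched before step $j$.

Put $\tau(\phi)=\infty$ if there is no such $j$.

Now add extra blocks, with all labels distinct. Let $j^*$ be the first step at which an extra block is touched. Before that step, the new run receives the same answers as the background run, so the two make the same queries through step $j^*$. In particular, $j^*\le\tau(\phi)$ for every extra block $\phi$.

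**Adding $r$ blocks.** Suppose the extra blocks satisfy (4). Then $j^*\le t(x)$, since $x$ is an available decoy as long as they are untouched.

We claim that the edge accepted at step $j^*$ meets at least two extra blocks. If it met only $\phi_i$, Fact 6.2 would give $\tau(\phi_i)\le j^*$. Then (4) would force $j^*=t(x)$, so the edge would be $x$, which meets all $r$ extra blocks. This is a contradiction.

The enlarged instance has at least $L$ blocks of each order, and permuting blocks of the same order does not change the hypergraph. Each block shares an accepted edge with at most $r-1$ others. Hence the probability that two extra blocks share an accepted edge is at most

$$
\binom r2\frac{r-1}{L-1}\le\frac{r^3}L.
$$

By Lemma 6.6, the backgrounds for which (3) holds have total probability at most $(r^3/L+\zeta)/\gamma$.

**Adding the two original blocks.** The event in the claim implies

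$$
t(\phi(e))=j^*\le\min\{\tau(\phi),\tau(\psi)\}
$$

with $j^*<\infty$. Conditioned on distinct labels, its probability is therefore at most

$$
\frac{\delta+(r^3/L+\zeta)/\gamma}{1-\zeta}.
$$

Since $\gamma$ depends only on $k$, this is at most $2\delta$ for large $L$ and then large $n$. ∎

**Claim 6.8.** On $\mathcal H$, we have $\mathbb E|M|\le L+Lk\,(8s+9)\sqrt\delta$.

*Proof.* Call a step *early* if, just before it, at least a $\sqrt\delta$ fraction of the blocks of each order are untouched. Let $\ell_\sigma$ be the fraction of blocks of order $\sigma$ that are lost at early steps.

Count pairs consisting of a lost block of order $\sigma$ and a block of order $\sigma'$ that is untouched when the first is lost. They form at least an $\ell_\sigma\sqrt\delta$ fraction of all pairs with these orders. By Claim 6.7, summed over the rows, their expected fraction is at most $2(s+1)\delta$. Thus

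$$
\mathbb E[\ell_\sigma]\le2(s+1)\sqrt\delta.
$$

Suppose $d$ decoys are accepted at early steps. After the last early step, the untouched fraction of order $\sigma$ is $1-d/L-\ell_\sigma$. If any step follows, one of the two fractions is below $\sqrt\delta$, so both are at most $\sqrt\delta+\ell_s+\ell_{s+1}$.

Hence the final fraction of lost blocks of either order is at most $\sqrt\delta+2(\ell_s+\ell_{s+1})$. This bound has expectation at most $(8s+9)\sqrt\delta$. There are $Lk$ rows, only rows of lost blocks can be accepted, and at most $L$ decoys are accepted. ∎

## 7 Main Theorems

*Proof of Theorem 1.1.* Algorithms 2 and 3 are non-adaptive. Claim 5.1 gives the unweighted bound. Claim 5.2 gives the weighted bound, since $\eta=k^{-O(k)}$. ∎

*Proof of Theorem 1.2.* The distribution $\mathcal H$ does not depend on the algorithm. Averaging Claim 6.8 over the coins of a randomized algorithm shows that its ratio on some fixed instance is at most

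$$
\frac1k+(8s+9)\sqrt{k+3}\;2^{-s/20}=\frac1k+2^{-\Omega(k^{1/3})}.\qquad∎
$$

*Proof of Theorem 1.3.* Both algorithms return maximal matchings, so their ratios are at least $1/k$. Every composite $k\ge6$ can be written as $r\sigma$ with $r\ge2$ and $\sigma\ge3$, so Claim 6.3 applies. ∎

## Appendix

### Proof of Lemma 6.4

The proof adapts Talagrand's induction for Hamming distance in product spaces [Tal95]. We reveal $y_1,\dots,y_\ell$ in order and choose one row of $\phi$ at each step. Let $a_i>0$ be the probability of $\mathcal A$ given the first $i$ chosen rows. Initially $a_0\ge\epsilon/2$.

At step $i$, let $g(z)$ be the probability of $\mathcal A$ given the earlier rows and $\phi(i,1)=z$. Its mean is $a_{i-1}$. Let $G=g(z^*)$ be its maximum. The *value* of a candidate row is the $a_i$ that it would produce.

Call a label *usable* if it occurs at a non-lock position of some row with lock $z^*$ and value at least $(1-1/s)G$. Let $F$ be the fraction of usable labels. Averaging over the rows with lock $z^*$ gives $G\le(1-1/s)G+F^{k-1}$. Since $G\ge a_{i-1}$,

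$$
1-F\le\ln\frac1F\le\frac{\ln(s/a_{i-1})}{k-1}.\tag{6}
$$

Choose row $i$ as follows.

- If $g(y_i)\ge G/2$, choose a row with lock $y_i$ and value at least $g(y_i)$.
- Otherwise, *mark* $i$ and choose a row of value at least $(1-1/s)G$. If $y_i$ is usable, choose one that contains $y_i$.

Let $m_i$ be the number of marks after step $i$. For $0\le z\le1$ we have $\min\{1/z,2\}\le3-2z$ and $z(3-2z)\le9/8$. Therefore

$$
\mathbb E\Bigl[\frac{2^{m_i}}{a_i}\Bigm|y_1,\dots,y_{i-1}\Bigr]
\le\frac{2^{m_{i-1}}}{1-1/s}\cdot\frac{3-2a_{i-1}/G}G
\le\frac{9/8}{1-1/s}\cdot\frac{2^{m_{i-1}}}{a_{i-1}}.
$$

Since $\log_2(9/8)<0.17$, for large $s$ and every $i\le s+1$ this gives

$$
\mathbb E\bigl[2^{m_i}/a_i\bigr]\le4(9/8)^s\cdot\frac2\epsilon\le8\cdot2^{0.27s}.
$$

By Markov's inequality, $\Pr[m_\ell>s/3]\le8\cdot2^{-0.06s}$. By (6) and Jensen's inequality, the probability that some $y_i$ is not usable is at most

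$$
\frac{(s+1)\ln(8s\cdot2^{0.27s})}{k-1}\le\frac{s^2}k\le\frac1{1000s}.
$$

For large $s$, these two probabilities sum to at most $\alpha$. Finally, $a_\ell>0$ means that the completed array lies in $\mathcal A$. ∎

### Proof of Lemma 6.5

Start with a fixed partition of the positions into $n_\sigma$ parts of size $\sigma$ and $n_{\sigma'}$ parts of size $\sigma'$. The parts are independent, and each is bad with probability at most $\alpha$. Let $Z_0$ be the number of bad parts, and put $K=\lfloor k/(4s^2)\rfloor$. If $Z_0>K/3$, declare failure.

Otherwise, call the bad parts *suspect*, and put the good parts of size $\sigma$ in a *reserve*. The reserve has at least $k/(3s)-K/3\ge sK$ parts. While a suspect part remains, repair it as follows, taking reserve parts in a fixed order.

- **A suspect of size $\sigma$.** Take $\sigma-1$ reserve parts. Write them and the suspect as the rows of a square array, and replace them by its columns. The bad columns become suspect.
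- **A suspect of size $\sigma'$.** Take two reserve parts, and form a new part from their first $\sigma'$ entries. It becomes suspect if it is bad. The remaining entries of the three old parts form two parts of size $\sigma$, and both become suspect.

Repairs preserve the number of parts of each size, and every non-suspect part is good. New parts never enter the reserve. Each repair uses at most $s$ reserve parts, so $K$ repairs are possible. Declare failure if a suspect remains after $K$ repairs.

Let $\xi_j$ be the number of bad columns, or bad new parts of size $\sigma'$, in repair $j$. Set $\xi_j=0$ if that repair does not occur. Put $Z=Z_0+\sum_{j\le K}\xi_j$.

Give suspects of size $\sigma$ weight $1$ and suspects of size $\sigma'$ weight $3$. The initial weight is at most $3Z_0$, and repair $j$ changes it by at most $3\xi_j-1$. So either kind of failure implies $Z>K/3$.

Condition on which initial parts are bad and on all labels used so far. The unused reserve parts are independent, and each has density at most $1/(1-\alpha)$ with respect to the uniform distribution. If they were uniform, the columns in a repair would be independent, and each would be bad with probability at most $\alpha$ by the first hypothesis. The second hypothesis gives the same bound for a new part of size $\sigma'$. Hence

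$$
\mathbb E\bigl[e^{\xi_j}\mid\text{past}\bigr]\le(1-\alpha)^{-s}(1+2\alpha)^{s+1}\le e^{5\alpha s}.
$$

Also $\mathbb E[e^{Z_0}]\le e^{2\alpha k/s}\le e^{16\alpha sK}$. Since $\alpha s=1/200$ and $K\ge250s$,

$$
\Pr[Z>K/3]\le e^{21\alpha sK-K/3}\le e^{-K/5}\le2^{-s}.\qquad∎
$$
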